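\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\PP}{PP}
\DeclareMathOperator{\LPP}{LPP}
\DeclareMathOperator{\Star}{Star}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\B}{B}
\DeclareMathOperator{\cl}{cl}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Duality for tropical cocycles via cycles with coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that every subcycle of a matroid variety is cut out by a cocycle, and that cocycles and cycles on a smooth tropical variety are Poincar\'e dual over $\Z$ in all codimensions. Surjectivity comes from one deletion-contraction step. This step works for weights in any abelian group, and injectivity follows by applying the result to a tautological cycle.
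\end{abstract}
\maketitle

\section{Introduction}

In \cite{Fra} Francois defines tropical cocycles and proves that every subcycle of a matroid variety modulo lineality space is cut out by one \cite[theorem 4.1]{Fra}. His proof rests on the toric results of \cite{KP}, on the pull-back of cycles between matroid varieties constructed in \cite{FR}, and on two lemmas from \cite[section 9]{FR} which control all the coordinate projections together. He obtains a Poincar\'e duality for $\R^n$, and for smooth varieties in codimension $1$ and dimension $0$. Gross and Shokrieh \cite{GS} proved the duality in all codimensions, using Poincar\'e duality for Chow rings of matroids \cite{AHK}, the blow-up formula for Chow rings and the weak factorisation theorem.

We prove Francois's theorem and the full duality (theorem \ref{main}) without any of these tools. We take from the literature only the existence of unimodular refinements, the push-forward of fan cycles with its projection formula, and the fact that matroid varieties are cycles whose stars are matroid varieties.

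In the second section we allow the weights of a fan cycle to lie in an arbitrary abelian group. In the third section we view such cycles as functionals on piecewise polynomials and cut them out of a vector space by a triangular elimination.

The fourth section contains the two main steps. First, a cycle in $\B(M)$ whose push-forward along one coordinate projection vanishes lies in the cylinder $\B(M/e)\times\R$. It is cut out there by induction, and the same piecewise polynomial works on $\B(M)$ up to a correction from $\B(M\setminus e)$ (proposition \ref{cut}). Second, the identity map of the degree $k$ Chow group of a fan is itself a cycle, with weights in that group. Cutting out this one cycle proves injectivity (proposition \ref{local}), which is the point left open in \cite{Fra}.

Subtracting a lift of the push-forward is an idea from \cite{Sha,FR,Fra}, and we treat lineality spaces and gluing as in \cite{Fra}. The comparison with $\B(M\setminus e)$ and $\B(M/e)\times\R$ has been used for tropical cohomology in \cite{JSS}. Our injectivity argument is a combinatorial relative of the decomposition of the diagonal \cite{BS,ES}. Esterov \cite{Est} gave another proof of surjectivity, for $L=\{0\}$, by relating the intersection theory of a matroid variety to that of its ambient space. Amini and Piquerez \cite{AP} prove the duality for a larger class of fans, combining modifications with the blow-up formula for stellar subdivisions and their inverses. The short proofs in \cite{BES,Lar} concern the standard fan structures of a matroid, whereas cocycles involve all their refinements.

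\section{Fan cycles with coefficients}

This section collects what we need from \cite{AR}, with weights in an abelian group $G$ instead of $\Z$.

Let $V=\Lambda\otimes\R$ for a lattice $\Lambda$. All cones and fans are rational, and linear functions are elements of $\Lambda^\vee$. For a cone $\tau$ we write $\Lambda_\tau$ for the lattice in its span and $\tau^\perp\subseteq\Lambda^\vee$ for the linear functions vanishing on it. The notation $\sigma>\tau$ means that $\tau$ is a face of $\sigma$ of codimension $1$. In this case $v_{\sigma/\tau}\in\sigma\cap\Lambda$ is a vector generating $\Lambda_\sigma/\Lambda_\tau$.

An $m$-dimensional \emph{$G$-cycle} $C$ on a fan $\Sigma$ is a function $\omega_C:\Sigma^{(m)}\to G$ on the $m$-dimensional cones which is balanced:
\begin{equation}\label{bal}
\sum_{\sigma>\tau}l(v_{\sigma/\tau})\,\omega_C(\sigma)=0\qquad\text{for all }\tau\in\Sigma^{(m-1)},\ l\in\tau^\perp .
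\end{equation}
The cones of non-zero weight are the \emph{facets} of $C$, and their union is the support $|C|$. We identify $G$-cycles which differ by refinement or by cones of weight $0$. Thus $\Z$-cycles are the usual fan cycles; an example is $V$ with weight $1$. Multiplying the weights of a $\Z$-cycle $X$ by $a\in G$ gives a $G$-cycle $aX$. We say that $C$ lies in $X$ if $|C|\subseteq|X|$. The star $\Star_C(p)$ is the $G$-cycle which agrees with $C-p$ near the origin.

Given finitely many cones, there is a complete unimodular fan, with a strictly convex conewise linear function, in which each of them is a union of cones. Indeed, the fan of a large enough hyperplane arrangement $\{l_i=0\}$ carries the function $\sum|l_i|$, and it has a projective unimodular refinement \cite[theorem 11.1.9]{CLS}.

Let $\varphi$ be a rational fan function, that is, a function which is integer linear on each cone of $\Sigma$. The product $\varphi\cdot C$ has weights
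\begin{equation}\label{div}
\omega_{\varphi\cdot C}(\tau)=\sum_{\sigma>\tau}(\varphi-l)(v_{\sigma/\tau})\,\omega_C(\sigma),\qquad\tau\in\Sigma^{(m-1)},
\end{equation}
where $l$ is any linear function agreeing with $\varphi$ on $\tau$. Both \eqref{bal} and \eqref{div} are compatible with refinement: a new $(m-1)$-cone inside an old one has the same normal vectors, and one running through the interior of a facet has two opposite normal vectors with equal weights.

Let $\pi:V\times\R\to V$ be the projection. We call a cone \emph{vertical} if its span contains $\ker\pi$. The push-forward $\pi_*C$ is the sum of the cones $\pi(\sigma)$ with weights $[\Lambda_{\pi(\sigma)}:\pi(\Lambda_\sigma)]\,\omega_C(\sigma)$, where $\sigma$ runs over the non-vertical facets. If $C$ is a $\Z$-cycle, then so is $\pi_*C$, and rational fan functions $\varphi$ on $V$ satisfy the projection formula \cite[section 4]{AR}
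\begin{equation}\label{proj}
\pi_*((\varphi\circ\pi)\cdot C)=\varphi\cdot\pi_*C .
\end{equation}

\section{Piecewise polynomials and cycles in vector spaces}

We begin with the notation for piecewise polynomials.

\begin{definition}
Let $S=\Sym\Lambda^\vee$. For a fan $\Sigma$, let $\PP^k(\Sigma)$ be the group of functions on $|\Sigma|$ given on each cone by a homogeneous element of $S$ of degree $k$. Let $\LPP^{k-1}(\Sigma)$ be the subgroup generated by multiples of linear functions, and set $A^k(\Sigma)=\PP^k(\Sigma)/\LPP^{k-1}(\Sigma)$. For a fan cycle $X$, the groups $\PP^k(X)$ and $\LPP^{k-1}(X)$ are the unions over all fans with support $|X|$, and $A^k(X)$ is their quotient.
\end{definition}

Let $\Sigma$ be unimodular. For a ray $r$ with primitive generator $v_r$, let $\Psi_r\in\PP^1(\Sigma)$ be $1$ at $v_r$ and $0$ on the other rays. The product $\Psi_\tau=\prod_{r\subseteq\tau}\Psi_r$ vanishes on all cones which do not contain $\tau$. Every $\varphi\in\PP^1(\Sigma)$ equals $\sum_r\varphi(v_r)\Psi_r$, so
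\begin{equation}\label{rel}
\varphi\,\Psi_\tau=\sum_{\sigma>\tau}\varphi(v_{\sigma/\tau})\,\Psi_\sigma\qquad\text{if }\varphi_{|\tau}=0 .
\end{equation}
The next lemma is the standard presentation of toric Chow groups \cite{FMSS,Bri}. We include a direct proof.

\begin{lemma}\label{pres}
Let $\Sigma$ be unimodular. The $S$-module $\PP^*(\Sigma)$ is generated by the $\Psi_\tau$, subject only to the relations \eqref{rel} with $\varphi\in\tau^\perp$. Consequently the rule $\langle C,\Psi_\sigma\rangle=\omega_C(\sigma)$ identifies the $m$-dimensional $G$-cycles on $\Sigma$ with $\Hom(A^m(\Sigma),G)$.
\end{lemma}

\begin{proof}
List the cones by increasing dimension. If $f$ vanishes on all cones before $\tau$, it vanishes on the boundary of $\tau$. By unimodularity it then agrees on $\tau$ with $a\Psi_\tau$ for some $a\in S$, and $f-a\Psi_\tau$ vanishes on all cones up to and including $\tau$. Hence the $\Psi_\tau$ generate.

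Suppose that $\sum a_\sigma\Psi_\sigma=0$, and let $\tau$ be the first cone with $a_\tau\neq0$. Restricting to $\tau$ shows that $a_\tau\in\tau^\perp S$, so \eqref{rel} trades $a_\tau\Psi_\tau$ for terms belonging to later cones. Repeating this reduces the relation to the trivial one. Finally, modulo linear functions the relations become the expressions in \eqref{bal}.
\end{proof}

\begin{definition}
For $f\in\PP^k(\Sigma)$ and an $m$-dimensional $G$-cycle $C$ on a unimodular fan $\Sigma$, the $(m-k)$-dimensional $G$-cycle $f\cdot C$ is defined by $\langle f\cdot C,g\rangle=\langle C,fg\rangle$.
\end{definition}

\begin{remark}\label{rules}
This product is bilinear, vanishes for $f\in\LPP^{k-1}(\Sigma)$, and satisfies $f\cdot(g\cdot C)=(fg)\cdot C$. For $k=1$ it is given by \eqref{div}, as one sees by applying \eqref{rel} to $\varphi-l$. By lemma \ref{pres} every $f$ is a polynomial in rational fan functions, so $f\cdot C$ can be computed by iterating \eqref{div}. It is therefore independent of $\Sigma$, depends only on the restriction of $f$ to $|C|$, and for $G=\Z$ is the product of \cite{Fra} (as also observed in \cite{GS}). For the same reason \eqref{proj} extends to piecewise polynomials, and so do the following identities, which in degree $1$ can be read off from \eqref{div}:
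\begin{equation}\label{star}
\Star_{f\cdot C}(p)=f^p\cdot\Star_C(p),\qquad (f\circ\pi)\cdot(C\times\R)=(f\cdot C)\times\R .
\end{equation}
Here $f^p$ is given on the cone spanned by $\sigma-p$, for $\sigma\ni p$, by the polynomial which gives $f$ on $\sigma$. In particular, if two cycles agree on an open subset of $V$, then so do their products with any $f\in\PP^k(V)$.

For $f=\sum f_i\otimes a_i\in\PP^k(V)\otimes G$ and a $\Z$-cycle $X$ we write $f\cdot X=\sum a_i(f_i\cdot X)$. The rules above extend to such $f$ by linearity.
\end{remark}

We now recall the global notions of \cite{Fra}. A tropical variety $X$ is glued from open subsets of fan cycles along integer affine maps. The group $Z_m(X)$ consists of the weighted subsets which in each chart are restrictions of $m$-dimensional cycles, meaning balanced polyhedral complexes with integer weights.

\begin{definition}
A continuous function $f$ on an open subset of $X$ is a piecewise polynomial of degree $k$ if near each point $p$ it is given, on the cones of a fan structure of $\Star_X(p)$, by polynomials of degree at most $k$ with integral degree $k$ parts. These parts form the \emph{leading part} $f_p\in\PP^k(\Star_X(p))$. A \emph{cocycle} of codimension $k$ is a family of such functions on an open cover of $X$ whose leading parts define a single class in $A^k(\Star_X(p))$ at each point $p$. Two cocycles are identified if they define the same classes. The group of cocycles is $C^k(X)$, and the cycle $f\cdot X$ is determined by $\Star_{f\cdot X}(p)=f_p\cdot\Star_X(p)$.
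\end{definition}

\begin{remark}
In \cite{Fra} the functions are required to be locally sums of translates of homogeneous piecewise polynomials (see also \cite{GS}, where some inaccuracies of that set-up are corrected). The cocycles constructed below consist of single translates, so our results hold with this requirement too.
\end{remark}

We end the section with the base case of our induction. The ordering of cones in its proof is the classical one of \cite[section 5.2]{Ful}.

\begin{proposition}\label{space}
Every $G$-cycle $C$ of codimension $k$ in $V$ equals $f\cdot V$ for some $f\in\PP^k(V)\otimes G$.
\end{proposition}

\begin{proof}
Let $C$ be given on a complete unimodular fan with maximal cones $\sigma_1,\ldots,\sigma_N$ and a strictly convex function $h=\max h_i$, where $h_i$ is linear and equals $h$ exactly on $\sigma_i$. Choose a general $v\in V$ and number the cones so that $h_1(v)<\dots<h_N(v)$. Expand $v$ in the generators of $\sigma_i$. Let $\sigma_i^+$ and $\sigma_i^-$ be the faces spanned by the generators with positive and negative coefficients respectively. For a cone $\tau$ let $\iota(\tau)$ be the largest $i$ with $\tau\subseteq\sigma_i$. If $p$ lies in the relative interior of $\tau$ and $\epsilon>0$ is small, comparing the numbers $h_i(p)+\epsilon h_i(v)$ shows that
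\[
\iota(\tau)=i\iff p+\epsilon v\in\sigma_i\iff\sigma_i^-\subseteq\tau\subseteq\sigma_i .
\]
Using $-v$ instead, we see that $\sigma_i$ is the first maximal cone containing $\sigma_i^+$.

Suppose that all facets of $C$ have $\iota\geq i$. We claim that a facet $\tau$ with $\iota(\tau)=i$ must be $\sigma_i^-$. Otherwise there is a cone $\rho<\tau$ containing $\sigma_i^-$. Then $\iota(\rho)=i$, so all facets containing $\rho$ have $\iota=i$ and are faces of $\sigma_i$. Their normal vectors are thus part of a basis of $\Lambda/\Lambda_\rho$, and \eqref{bal} forces their weights to vanish, a contradiction.

The weight of $\Psi_{\sigma_i^+}\cdot V$ at a cone $\tau$ is $\langle V,\Psi_{\sigma_i^+}\Psi_\tau\rangle$. This is $1$ for $\tau=\sigma_i^-$. It is $0$ unless some maximal cone contains both $\sigma_i^+$ and $\tau$, in which case $\iota(\tau)\geq i$. If $\sigma_i^-$ is a facet of $C$, we subtract $\omega_C(\sigma_i^-)(\Psi_{\sigma_i^+}\cdot V)$. By the claim all facets now have $\iota\geq i+1$. After $N$ steps nothing is left.
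\end{proof}

In particular every $G$-cycle is a $G$-linear combination of $\Z$-cycles. Hence push-forwards of $G$-cycles are balanced.

\section{Cycles and cocycles on matroid varieties}

Let $M$ be a loopfree matroid on $E$. The matroid variety $\B(M)$ is a fan cycle in $\R^E$ with all weights $1$, whose dimension is the rank of $M$. Its support consists of the points $x$ for which
\[
F_t(x)=\{i: x_i\leq t\}
\]
is a flat for every $t\in\R$. If $M$ has a loop there are no such points, and we put $\B(M)=0$. A lineality space is a rational subspace $L$ whose translations preserve $\B(M)$. A tropical variety is smooth if its charts are open subsets of quotients $\B(M)/L$. Stars of matroid varieties are matroid varieties \cite[lemma 2.2]{FR}, so all stars of a smooth variety have the form $\B(M)/L$.

\begin{theorem}\label{main}
Let $X$ be a smooth tropical variety of dimension $d$, for instance $X=\B(M)/L$. For $0\leq k\leq d$ the map
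\[
C^k(X)\to Z_{d-k}(X),\qquad f\mapsto f\cdot X
\]
is an isomorphism. In particular, every subcycle of $\B(M)/L$ is cut out by a cocycle.
\end{theorem}

Both injectivity and surjectivity will follow from the next statement.

\begin{proposition}\label{cut}
Let $X=\B(M)/L$ and $V=\R^E/L$, and let $G$ be any abelian group. Every $G$-cycle of codimension $k$ in $X$ equals $f\cdot X$ for some $f\in\PP^k(V)\otimes G$.
\end{proposition}

Its proof uses two lemmas. The first is the known description of $\B(M)$ as a tropical modification \cite{Sha,FR}.

\begin{lemma}\label{modif}
Let $M$ be loopfree and let $e\in E$ not be a coloop. For $y\in\R^{E\setminus e}$ let $\varphi(y)$ be the least $t$ with $e\in\cl(F_t(y))$. Then $|\B(M/e)|\subseteq|\B(M\setminus e)|$ and
\[
|\B(M)|=\{(y,\varphi(y)):y\in|\B(M\setminus e)|\}\ \cup\ \{(y,s):y\in|\B(M/e)|,\ s<\varphi(y)\}.
\]
\end{lemma}

\begin{proof}
Write $F_t=F_t(y)$; flats and closures are those of $M$. We have $y\in|\B(M\setminus e)|$ if and only if $\cl(F_t)\subseteq F_t\cup e$ for all $t$, and $y\in|\B(M/e)|$ if and only if all $F_t\cup e$ are flats. This gives the inclusion. The point $(y,s)$ lies in $|\B(M)|$ if and only if
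\[
F_t\text{ is a flat for }t<s\quad\text{and}\quad F_t\cup e\text{ is a flat for }t\geq s. \tag{$*$}
\]
This fails for $s>\varphi(y)$, and for $s=\varphi(y)$ it says that $\cl(F_t)\subseteq F_t\cup e$ for all $t$.

Let $s<\varphi(y)$. If all $F_t\cup e$ are flats, then $(*)$ holds because $e\notin\cl(F_t)$ for $t<s$. Conversely, assume $(*)$ and suppose that $i\in\cl(F_t\cup e)\setminus(F_t\cup e)$ for some $t<s$. Then $i\in F_s$, since $F_s\cup e$ is a flat. As $F_t$ is a flat, the exchange axiom gives $e\in\cl(F_t\cup i)\subseteq\cl(F_s)$. This contradicts $s<\varphi(y)$.
\end{proof}

\begin{lemma}\label{vertical}
Let $C$ be a $G$-cycle in $V\times\R$ whose support is bounded above on each fibre of $\pi$. If all facets of $C$ are vertical, then $C=0$.
\end{lemma}

\begin{proof}
Suppose that $C\neq0$ and let $m=\dim C$. The facets have $(m-1)$-dimensional images, so some fibre meets $|C|$ and misses all cones with images of smaller dimension. The highest point of $|C|$ on this fibre lies in the relative interior of a face $\tau$ of a facet. Then $\tau$ is not vertical, so it has dimension $m-1$. All facets containing $\tau$ span the same space, namely the span of $\tau$ and $\ker\pi$. There is at most one on each side of $\tau$, and none on the upper side. A single facet contradicts \eqref{bal}.
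\end{proof}

\begin{proof}[Proof of proposition \ref{cut}]
Let $L=\{0\}$ first. We use induction on the number of elements which are not coloops. If there are none, then $X=\R^E$ and proposition \ref{space} applies. Otherwise choose such an element $e$, let $\pi$ forget the coordinate $s=x_e$, and put
\[
X'=\B(M\setminus e),\qquad Y=\B(M/e)\times\R .
\]
The cycle $Y$ is either $0$ or the variety of the matroid obtained by adding $e$ to $M/e$ as a coloop. Coloops of $M$ remain coloops in $M\setminus e$ and $M/e$, so the proposition holds for $X'$ and $Y$.

By lemma \ref{modif}, $X$ agrees with $Y$ on the open set $U=\{s<\varphi(y)\}$, and the rest of $|X|$ is the graph $\Gamma$ of $\varphi$ over $|X'|$. The map $\pi$ is injective on $\Gamma$. It has lattice index $1$ on cones in $\Gamma$, since each of them lies in a hyperplane $s=y_i$. Therefore \emph{weights on $\Gamma$ are pushed forward unchanged and cannot cancel each other}. In particular $\pi_*X=X'$, as the facets of $X$ meeting $U$ are vertical.

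For any $G$-cycle $D$ in $X$, choose $g$ with $\pi_*D=g\cdot X'$ and put $P(D)=(g\circ\pi)\cdot X$. The projection formula gives $\pi_*P(D)=\pi_*D$. By remark \ref{rules}, $P(D)$ agrees on $U$ with $(g\circ\pi)\cdot Y=(g\cdot\B(M/e))\times\R$, so its facets meeting $U$ are vertical. We now reduce a given $G$-cycle $C$ in $X$ to zero by three subtractions.
\begin{enumerate}
\item The cycle $C_1=C-P(C)$ has push-forward $0$. Over the complement of $|\B(M/e)|$ it lies in $\Gamma$, and hence vanishes there. So $C_1$ lies in $Y$, and $C_1=h\cdot Y$ for some $h\in\PP^k(\R^E)\otimes G$.
\item The cycle $C_2=C_1-h\cdot X$ lies in $X$. It vanishes on $U$, because $X$ and $Y$ agree there.
\item The cycle $C_3=C_2-P(C_2)$ has push-forward $0$, and its facets meeting $U$ are vertical. Its non-vertical facets thus lie in $\Gamma$, where they cannot cancel, so there are none. By lemma \ref{vertical}, $C_3=0$.
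\end{enumerate}
Hence $C=P(C)+h\cdot X+P(C_2)$ has the required form.

For general $L$, a splitting of the lattice gives $\B(M)\cong X\times L$, so $C\times L=f\cdot(X\times L)$ for some $f$. Multiply both sides by $\prod_j\max\{t_j,0\}$, where the $t_j$ are lattice coordinates on $L$. By \eqref{div} this gives $C\times\{0\}=f\cdot(X\times\{0\})$, and we restrict $f$ to $V\times\{0\}$.
\end{proof}

The freedom to choose $G$ now yields injectivity.

\begin{proposition}\label{local}
Let $X=\B(M)/L$ and $0\leq k\leq\dim X$. Then $f\mapsto f\cdot X$ is an isomorphism from $A^k(X)$ to the group of fan cycles of codimension $k$ in $X$.
\end{proposition}

\begin{proof}
Surjectivity is proposition \ref{cut} for $G=\Z$. For injectivity, let $\Sigma$ be any unimodular fan structure of $X$ and take $G=A^k(\Sigma)$. By lemma \ref{pres} the identity of $A^k(\Sigma)$ is a $k$-dimensional $G$-cycle $T$ in $X$. By proposition \ref{cut} we can write $T=\sum a_i(g_i\cdot X)$ with $a_i\in G$ and piecewise polynomials $g_i$. Let $\deg$ denote the weight of the origin. The class of any $f\in\PP^k(\Sigma)$ in $A^k(\Sigma)$ is then
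\begin{equation}\label{inverse}
[f]=\langle T,f\rangle=\deg(f\cdot T)=\sum_i\deg\bigl(g_i\cdot(f\cdot X)\bigr)\,a_i .
\end{equation}
Thus $f\cdot X=0$ implies $[f]=0$.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
If $f\cdot X=0$, then $f_p\cdot\Star_X(p)=0$ for all $p$. By proposition \ref{local} all $f_p$ have class $0$, so $f=0$.

Now let $C\in Z_{d-k}(X)$. In each chart, $X$ and $C$ are restrictions of some $\B(M)/L$ and of a cycle in it, which we denote by the same letters. Choose a polyhedral structure of $X$ containing one of $C$. For a cell $Q$ let $U_Q$ be the union of the relative interiors of the cells containing $Q$. These finitely many open sets cover the chart. Pick $p$ in the relative interior of $Q$. Near each point of $U_Q$ the cycles $X$ and $C$ agree with $p+\Star_X(p)$ and $p+\Star_C(p)$. By proposition \ref{local} there is $g\in\PP^k(\Star_X(p))$ with $g\cdot\Star_X(p)=\Star_C(p)$. Put $f_Q(x)=g(x-p)$ on $U_Q$. Its leading part at $q\in U_Q$ is $g^{q-p}$, so \eqref{star} gives
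\[
(f_Q)_q\cdot\Star_X(q)=\Star_C(q).
\]
By proposition \ref{local} this equation determines the class of $(f_Q)_q$ in $A^k(\Star_X(q))$, independently of $Q$ and of the chart. Hence the $f_Q$ form a cocycle $f$, and $f\cdot X=C$.
\end{proof}

Finally we note that the same argument gives duality on each individual fan.

\begin{remark}
Let $\Sigma$ be a unimodular fan structure of $X=\B(M)/L$ and $d=\dim X$. Formula \eqref{inverse} provides a left inverse of
\[
A^k(\Sigma)\to\Hom(A^{d-k}(\Sigma),\Z),\qquad f\mapsto f\cdot X .
\]
So $A^k(\Sigma)$ is a direct summand of the finitely generated free group on the right. Exchanging $k$ and $d-k$ shows that the ranks are equal, and the map is an isomorphism. This recovers \cite[theorem A]{GS}, including the Poincar\'e duality of \cite{AHK} for the Chow ring of a matroid.
\end{remark}

\end{document}
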